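\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bbB}{\mathbb B}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\z}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The von Neumann type inequality on the Siegel half-space]{A short proof of the von Neumann type inequality on the Siegel upper half-space}
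\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Math Subject Classification 2020:} 47A13, 46E22, 47D06.}

\begin{document}

\begin{abstract}
Arcozzi, Chalmoukis, Monguzzi, Peloso and Salvatori proved a von Neumann type inequality for Siegel--dissipative vectors of commuting operators $(A_1,\dots,A_{d+1})$, where $A_{d+1}$ may be unbounded. We give a short proof that works only with the reproducing kernel of the Drury--Arveson space. When all the operators are multiplied by the same resolvent of $A_{d+1}$, the result is an affine image of a tuple satisfying Drury's condition, and the same affine map pulls multipliers back to the unit ball. No model space or lifting is needed, and Drury's inequality is proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bbB^{d+1}$ be the unit ball of $\bbC^{d+1}$. The Drury--Arveson space $DA(\bbB^{d+1})$ is the Hilbert space of holomorphic functions with reproducing kernel $(1-z\cdot\ov w)^{-1}$; see \cite{Hartz} for a survey. It owes its place in operator theory to the following extension of von Neumann's inequality.

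\begin{theorem}[Drury \cite{Drury}]\label{thm-Drury}
Suppose that $T_1,\dots,T_{d+1}$ are commuting operators on a Hilbert space $\cH$ and that
\begin{equation}\label{ball-condition}
\sum_{j=1}^{d+1}\|T_jv\|^2\le\|v\|^2,\qquad v\in\cH.
\end{equation}
Then, for each polynomial $p$, the norm of $p(T)$ is at most the norm of $p$ as a multiplier of $DA(\bbB^{d+1})$.
\end{theorem}

This note concerns the counterpart of Theorem \ref{thm-Drury} on the Siegel upper half-space $\cU$. Write $\z=(\z',\z_{d+1})\in\bbC^d\times\bbC$ and put
\[
\rho(\z,\omega)=\frac{\z_{d+1}-\ov\omega_{d+1}}{2i}-\frac14\,\z'\cdot\ov{\omega'},
\qquad
\cU=\{\z\in\bbC^{d+1}:\rho(\z,\z)>0\}.
\]
The Drury--Arveson space $DA$ on $\cU$ is the Hilbert space with reproducing kernel $1/\rho$, and $\cM(DA)$ is its algebra of pointwise multipliers. In \cite{AMPS,ACMPS} this space is introduced through an integral norm, for which the reproducing kernel is a positive constant times $1/\rho$. The kernel is computed in \cite{AMPS} and is recalled as a known fact in the introduction of \cite{ACMPS}. The constant does not affect multiplier norms.

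The class of operators is the following one, from \cite{ACMPS}.

\begin{definition}\label{def-Siegel}
A \emph{Siegel--dissipative vector of commuting operators} on $\cH$ is a tuple $(A_1,\dots,A_{d+1})$ with these properties:
\begin{enumerate}
\item[(i)] $A_1,\dots,A_d$ are bounded, $A_{d+1}$ is closed and densely defined, and every positive number lies in the resolvent set of $iA_{d+1}$;
\item[(ii)] for $j,k\le d$ we have $A_jA_k=A_kA_j$, and $A_{d+1}A_j$ extends $A_jA_{d+1}$;
\item[(iii)] every $u\in\Dom(A_{d+1})$ satisfies
\begin{equation}\label{Siegel-condition}
\Im\langle A_{d+1}u,u\rangle\ge\frac14\sum_{j=1}^d\|A_ju\|^2.
\end{equation}
\end{enumerate}
\end{definition}

For such a tuple, $iA_{d+1}$ generates a contraction semigroup, written $\{e^{-i\tau A_{d+1}}\}_{\tau\le0}$. Our purpose is to give a short proof of the main theorem of Arcozzi, Chalmoukis, Monguzzi, Peloso and Salvatori.

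\begin{theorem}[{\cite[Theorem 1.3]{ACMPS}}]\label{thm-main}
Suppose that $(A_1,\dots,A_{d+1})$ is a Siegel--dissipative vector of commuting operators on $\cH$. Given $\tau_1,\dots,\tau_d<0$, define
\[
M_j=e^{-i\tau_jA_{d+1}}A_j,\qquad m_j(\z)=e^{-i\tau_j\z_{d+1}}\z_j,\qquad j=1,\dots,d.
\]
Then each $m_j$ belongs to $\cM(DA)$, and every polynomial $p$ in $d$ variables satisfies
\begin{equation}\label{main-estimate}
\|p(M_1,\dots,M_d)\|_{\cB(\cH)}\le\|p(m_1,\dots,m_d)\|_{\cM(DA)}.
\end{equation}
\end{theorem}

The only earlier proof known to us is the original one. It identifies $DA$ with a weighted $L^2$ space through the Fourier transform on the Heisenberg group, realizes the multipliers as weighted shifts, estimates these shifts and computes their adjoints. It then lifts strongly Siegel--dissipative tuples to a vector-valued version of this model \cite[Theorems 1.4--1.6]{ACMPS}. Those results have their own interest, but we neither use nor reprove them.

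Our proof rests on one observation. Set $J_\eps=(\Id-i\eps A_{d+1})^{-1}$ and multiply \emph{all} the operators by $J_\eps$, including the bounded ones. Then
\[
(A_1J_\eps,\dots,A_{d+1}J_\eps)=\phi_\eps(T),
\]
where $T$ satisfies \eqref{ball-condition} and $\phi_\eps$ is an \emph{affine} map of $\bbB^{d+1}$ onto an ellipsoid inside $\cU$. A polynomial identity shows that composition with $\phi_\eps$ does not increase multiplier norms. Unlike composition with the Cayley transform, it also keeps $p(m_1,\dots,m_d)$ entire, so Taylor series suffice as a functional calculus. The inequality on the ball thus gives \eqref{main-estimate} for the regularized tuple, and we let $\eps\to0$.

Several ingredients have earlier sources. As reported in \cite{ACMPS}, M.~Hartz suggested that for bounded operators \eqref{main-estimate} could probably be deduced from Drury's inequality by the Cayley transform. Our argument is close to that suggestion, since $T$ is the inverse Cayley transform of $(\sqrt\eps A_1,\dots,\sqrt\eps A_d,\eps A_{d+1})$. We include a full proof of the inequality on the ball, by the standard hereditary argument that goes back to Agler \cite{Agler}; see \cite{AEM} for bounded tuples over general domains. The factorization in Lemma \ref{lem-pullback} is of the kind used by Jury \cite[Theorem 2.1]{Jury} for linear fractional maps of the ball. The expansion \eqref{exp-kernel} is the kernel counterpart of the Paley--Wiener formula in \cite{ACMPS}. Finally, Yosida approximation is a familiar way to carry estimates over to unbounded generators; see for instance \cite[Section 5]{ALM}.

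Section \ref{sec-prelim} collects the textbook facts that we use. Section \ref{sec-mult} contains two lemmas on multipliers, and Section \ref{sec-vN} contains the proof of Theorem \ref{thm-main}.

\section{Preliminary facts}\label{sec-prelim}

\subsection{Positive kernels}

We write $L\succeq0$ when the kernel $L$ is positive semidefinite. Kernels of the form $h(z)\ov{h(w)}$ are positive. Positivity is preserved by sums, by pointwise limits and, by Schur's product theorem, by products. A function $f$ is a multiplier of norm at most $c$ of the space with reproducing kernel $K$ if and only if
\begin{equation}\label{criterion}
\big(c^2-f(z)\ov{f(w)}\big)K(z,w)\succeq0;
\end{equation}
see \cite[Theorem 5.21]{PR}.

If $L(z,w)=\sum c_{\alpha,\beta}z^\alpha\ov w^\beta$ is a positive kernel near the origin, then the matrix $(c_{\alpha,\beta})$ is positive semidefinite. Indeed, let $\sigma$ be the normalized Haar measure of a small torus centered at $0$ and let $q(z)=\sum a_\alpha z^{-\alpha}$ be a finite sum. Then
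\[
\sum_{\alpha,\beta} c_{\alpha,\beta}\,a_\alpha\ov{a_\beta}=\iint L(z,w)\,q(z)\ov{q(w)}\,d\sigma(z)\,d\sigma(w)\ge0.
\]

\subsection{Entire functions and semigroups of operators}

For an entire function $g=\sum g_\alpha z^\alpha$ and a commuting tuple $T$ of bounded operators, put $g(T)=\sum g_\alpha T^\alpha$. The series converges absolutely. Hence $g\mapsto g(T)$ is an algebra homomorphism, $(g\circ\phi)(T)=g(\phi(T))$ for affine $\phi$, and $g(rT)\to g(T)$ in norm as $r\to1^-$.

From semigroup theory we need only the Lumer--Phillips theorem, together with Yosida's construction of the semigroup.

\begin{theorem}[{\cite[Sections 1.3 and 1.4]{Pazy}}]\label{thm-Yosida}
Let $G$ be a densely defined operator on $\cH$ whose resolvent set contains $(0,+\infty)$ and such that $\Re\langle Gu,u\rangle\le0$ on $\Dom(G)$. Then $G$ generates a strongly continuous contraction semigroup $\{e^{tG}\}_{t\ge0}$. For $\eps>0$ and $t\ge0$, the operators $J_\eps=(\Id-\eps G)^{-1}$ and $e^{tGJ_\eps}$ are contractions. As $\eps\to0^+$, they converge strongly to $\Id$ and to $e^{tG}$, respectively.
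\end{theorem}

By (i) and (iii) of Definition \ref{def-Siegel}, this applies to $G=iA_{d+1}$.

\section{Pointwise multipliers on the Drury--Arveson space}\label{sec-mult}

We begin with the first assertion of Theorem \ref{thm-main}.

\begin{lemma}\label{lem-multiplier}
For $t>0$ and $1\le j\le d$, the function $m(\z)=e^{it\z_{d+1}}\z_j$ is a multiplier of $DA$ of norm at most $\sqrt{2/t}$.
\end{lemma}

\begin{proof}
For $s\ge0$, expanding $e^{\frac s2\z'\cdot\ov{\omega'}}$ gives
\begin{equation}\label{exp-kernel}
e^{-2s\rho(\z,\omega)}=\sum_{\gamma\in\bbN_0^d}\frac{(s/2)^{|\gamma|}}{\gamma!}\,e^{is\z_{d+1}}(\z')^\gamma\;\ov{e^{is\omega_{d+1}}(\omega')^\gamma}.
\end{equation}
Every term is a positive kernel, and for $s=t$ one of the terms is $P(\z,\omega)=\frac t2m(\z)\ov{m(\omega)}$. Thus $e^{-2s\rho}\succeq0$ and $e^{-2t\rho}-P\succeq0$, so that on $\cU$
\[
\frac{1-P}{\rho}=2\int_0^te^{-2s\rho}\,ds+\big(e^{-2t\rho}-P\big)\frac1\rho\succeq0.
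\]
The claim follows from \eqref{criterion}.
\end{proof}

For $\eps>0$, define the affine map
\[
\phi_\eps(z)=\Big(\frac{z'}{\sqrt\eps},\ \frac{i(1+z_{d+1})}{2\eps}\Big),\qquad z\in\bbC^{d+1}.
\]

\begin{lemma}\label{lem-pullback}
The map $\phi_\eps$ sends $\bbB^{d+1}$ into $\cU$. If $f\in\cM(DA)$, then $f\circ\phi_\eps$ is a multiplier of $DA(\bbB^{d+1})$ of norm at most $\|f\|_{\cM(DA)}$.
\end{lemma}

\begin{proof}
We have
\[
4\eps\,\rho\big(\phi_\eps(z),\phi_\eps(w)\big)=1-z\cdot\ov w+(1+z_{d+1})(1+\ov w_{d+1}),
\]
because both sides equal $2+z_{d+1}+\ov w_{d+1}-z'\cdot\ov{w'}$. Taking $w=z$ proves the first claim. With $g=f\circ\phi_\eps$ and $c=\|f\|_{\cM(DA)}$, the same identity gives
\[
\frac{c^2-g(z)\ov{g(w)}}{1-z\cdot\ov w}
=\frac{c^2-f(\phi_\eps(z))\ov{f(\phi_\eps(w))}}{4\eps\,\rho\big(\phi_\eps(z),\phi_\eps(w)\big)}
\left(1+\frac{(1+z_{d+1})(1+\ov w_{d+1})}{1-z\cdot\ov w}\right).
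\]
Both factors are positive kernels on $\bbB^{d+1}$, the first by \eqref{criterion}. So the product is positive, and \eqref{criterion} gives the second claim.
\end{proof}

\section{The von Neumann type inequality}\label{sec-vN}

The next lemma is Theorem \ref{thm-Drury} for entire functions.

\begin{lemma}\label{lem-ball}
Let $T$ be a commuting tuple satisfying \eqref{ball-condition}, and let $g$ be an entire function whose multiplier norm on $DA(\bbB^{d+1})$ is at most $1$. Then $\|g(T)\|\le1$.
\end{lemma}

\begin{proof}
Write
\[
L(z,w)=\frac{1-g(z)\ov{g(w)}}{1-z\cdot\ov w}=\sum_{\alpha,\beta\in\bbN_0^{d+1}}c_{\alpha,\beta}\,z^\alpha\ov w^\beta.
\]
Both $L$ and $(1-z\cdot\ov w)^{-1}-L$ are positive kernels. Therefore $(c_{\alpha,\beta})$ is positive semidefinite and $c_{\alpha,\alpha}\le|\alpha|!/\alpha!$. Iterating \eqref{ball-condition} gives $\sum_{|\alpha|=k}\frac{k!}{\alpha!}\|T^\alpha v\|^2\le\|v\|^2$ for all $k$, and hence $c_{\alpha,\alpha}\|T^\alpha v\|^2\le\|v\|^2$.

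Fix $v\in\cH$ and $0<r<1$. Put $v_\alpha=(rT)^\alpha v$ and $\Delta=\Id-r^2\sum_jT_j^*T_j\ge0$. Since $|c_{\alpha,\beta}|^2\le c_{\alpha,\alpha}c_{\beta,\beta}$, we have
\[
|c_{\alpha,\beta}|\,\|v_\alpha\|\,\|v_\beta\|\le r^{|\alpha|+|\beta|}\|v\|^2.
\]
Also $\|v_{\alpha+e_j}\|\le\|v_\alpha\|$, where $e_j$ is the $j$-th unit multi-index. So the series below converge absolutely and may be rearranged. In the power series identity $1-g(z)\ov{g(w)}=(1-z\cdot\ov w)L(z,w)$, replace each monomial $z^\alpha\ov w^\beta$ by $\langle v_\alpha,v_\beta\rangle$. This yields
\[
\|v\|^2-\|g(rT)v\|^2
=\sum_{\alpha,\beta}c_{\alpha,\beta}\Big(\langle v_\alpha,v_\beta\rangle-\sum_{j=1}^{d+1}\langle v_{\alpha+e_j},v_{\beta+e_j}\rangle\Big)
=\sum_{\alpha,\beta}c_{\alpha,\beta}\langle\Delta v_\alpha,v_\beta\rangle.
\]
The matrix $(\langle\Delta v_\alpha,v_\beta\rangle)$ is positive semidefinite. By Schur's product theorem, the partial sums of the last series over $|\alpha|,|\beta|\le N$ are nonnegative. Thus $\|g(rT)\|\le1$, and we let $r\to1^-$.
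\end{proof}

From now on $(A_1,\dots,A_{d+1})$ is as in Theorem \ref{thm-main}, and $J_\eps=(\Id-i\eps A_{d+1})^{-1}$.

\begin{lemma}\label{lem-tuple}
For each $\eps>0$, the tuple
\[
T=\big(\sqrt\eps A_1J_\eps,\dots,\sqrt\eps A_dJ_\eps,\ \Id-2J_\eps\big)
\]
is commuting and satisfies \eqref{ball-condition}, and $\phi_\eps(T)=(A_1J_\eps,\dots,A_{d+1}J_\eps)$.
\end{lemma}

\begin{proof}
For $j\le d$, Definition \ref{def-Siegel}(ii) gives $(\Id-i\eps A_{d+1})A_jJ_\eps=A_j$, that is, $A_jJ_\eps=J_\eps A_j$. So $T$ is commuting. Given $v\in\cH$, let $u=J_\eps v\in\Dom(A_{d+1})$. Then $v=u-i\eps A_{d+1}u$ and $-T_{d+1}v=u+i\eps A_{d+1}u$. By \eqref{Siegel-condition},
\[
\|v\|^2-\|T_{d+1}v\|^2=4\eps\Im\langle A_{d+1}u,u\rangle\ge\eps\sum_{j=1}^d\|A_ju\|^2=\sum_{j=1}^d\|T_jv\|^2.
\]
Finally, the first $d$ entries of $\phi_\eps(T)$ are the $A_jJ_\eps$, and the last is $\frac i\eps(\Id-J_\eps)=A_{d+1}J_\eps$.
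\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-multiplier}, each $m_j$ is in $\cM(DA)$, and hence so is the entire function $f=p(m_1,\dots,m_d)$. For $\eps>0$, take $T$ from Lemma \ref{lem-tuple} and consider the commuting operators
\[
M_{j,\eps}=m_j(\phi_\eps(T))=e^{-i\tau_jA_{d+1}J_\eps}A_jJ_\eps,\qquad j=1,\dots,d.
\]
The function $f\circ\phi_\eps$ is entire, so Lemmas \ref{lem-ball} and \ref{lem-pullback} give
\begin{equation}\label{eps-estimate}
\|p(M_{1,\eps},\dots,M_{d,\eps})\|=\|(f\circ\phi_\eps)(T)\|\le\|f\circ\phi_\eps\|_{\cM(DA(\bbB^{d+1}))}\le\|f\|_{\cM(DA)}.
\end{equation}
Operator multiplication is strongly continuous on bounded sets. By Theorem \ref{thm-Yosida}, therefore, $\|M_{j,\eps}\|\le\|A_j\|$ and $M_{j,\eps}\to M_j$ strongly as $\eps\to0^+$. For the same reason the $M_j$ commute, and $p(M_{1,\eps},\dots,M_{d,\eps})\to p(M_1,\dots,M_d)$ strongly. The bound \eqref{eps-estimate} passes to the strong limit, which proves \eqref{main-estimate}.
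\end{proof}

\begin{remark}
The same proof allows $A_1,\dots,A_d$ to be unbounded too. Suppose that they are only linear maps from $\Dom(A_{d+1})$ to $\cH$. Replace Definition \ref{def-Siegel}(ii) by the requirement that $A_1J_\eps,\dots,A_dJ_\eps,J_\eps$ commute for each $\eps>0$, and keep the other hypotheses. Lemma \ref{lem-tuple} and \eqref{eps-estimate} hold as before. In particular, $\|M_{j,\eps}\|\le\sqrt{2/|\tau_j|}$ by Lemma \ref{lem-multiplier}. If $v\in\Dom(A_{d+1})$, then $J_\eps v\to v$ in the graph norm of $A_{d+1}$, so $A_jJ_\eps v\to A_jv$ by \eqref{Siegel-condition}. Hence $e^{-i\tau_jA_{d+1}}A_j$ extends to a bounded operator $M_j$, which is the strong limit of $M_{j,\eps}$, and \eqref{main-estimate} follows again.
\end{remark}

\end{document}
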